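\documentclass[a4paper, 12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Persistence probabilities of linear and nonlinear diffusion in disordered media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability that the solution of the heat equation on an infinite graph, started from i.i.d.\ data, stays above its mean at a given vertex up to time $T$. If the data have finite variance and the return probability of the graph is regularly varying with index $-d/2$, we show that this probability is $T^{-\theta(d)+o(1)}$, where $\theta(d)$ is the exponent for Gaussian white noise in dimension $d$. Under heat kernel upper bounds and for data with all moments, the result extends to nonlinear diffusion when $d<4$. It can fail for nonlinear diffusion when $d\ge5$.

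As a consequence, the persistence exponent on the planar supercritical percolation cluster is exactly $3/16$, both for linear and for nonlinear diffusion. In the linear case this confirms a numerical prediction.
\end{abstract}

\section{Introduction}
A real-valued stochastic process $(F_t)_{t\ge0}$ is said to persist as long as it does not change sign. When the process has no characteristic time scale, one typically finds
\begin{equation}\label{eq:pers}
\Prob\left(F_t>0 \text{ for all } t\in[0,T]\right)=T^{-\theta+o(1)},\qquad T\to\infty,
\end{equation}
and $\theta$ is called the persistence exponent. It depends on the entire history of the process and is rarely known explicitly. Its significance in statistical physics rests on the belief that it is universal, that is, insensitive to microscopic details. The physics literature is reviewed in \cite{BMS} and \cite{Maj}, and the mathematical literature in \cite{AS}.

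One of the basic examples is the heat equation $\partial_tv=\Delta v$ on $\R^d$ with random initial data, observed at a fixed point. It was discovered in \cite{MSBC} and \cite{DHZ} that this equation has a non-trivial exponent $\theta(d)$, which was later measured in a spin diffusion experiment \cite{Wong}. For Gaussian white noise data, Dembo and Mukherjee \cite{DM} proved the power law and identified $\theta(d)$ as the decay rate for a stationary Gaussian process. The value $\theta(2)=3/16$ was found in \cite{PS}; see \cite{FTZ} for a rigorous derivation. Numerically, $\theta(1)\approx0.121$ and $\theta(3)\approx0.238$, see \cite{Maj}.

These results concern Gaussian data, a homogeneous medium and a linear equation. The purpose of this paper is to decide whether the exponent survives when the three assumptions are dropped. For disordered media the question was studied by simulation in \cite{Malik}, where an exponent of about $0.186$ was observed on planar lattices diluted above the percolation threshold. To our knowledge, there has been no proof in any disordered medium, and none for a nonlinear equation. Convergence in law to the Gaussian model is not sufficient, since \eqref{eq:pers} is a large deviation event involving all time scales.

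We show that the exponent of the linear equation is determined by the spectral dimension alone, on an arbitrary graph with regularly varying return probability and for arbitrary data of finite variance. We then treat the equation $\partial_tu=L\varphi(u)$, where $L$ is the Laplacian of the medium. Its solution is neither Gaussian nor self-similar, nor is it a linear function of the data. Below dimension four it still has the exponent $\theta(d)$. Above dimension four, nonlinearity and inhomogeneity together can produce a deterministic bias that destroys the power law.

The closest earlier results concern the probability that a random polynomial has no real zeros. There, universality was proved in \cite{DPSZ} for coefficients with all moments, and by Ghosal and Mukherjee \cite{GM} for coefficients with finite variance. Our upper bound shares with \cite{GM} the division of the variables into blocks and the comparison of the cost of a large variable with the exponent. The weights in \cite{GM} are explicit, whereas we have to work with little more than their inner products.

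The paper is organised as follows. Section \ref{sec:result} contains the setting and the three main theorems. In Section \ref{sec:cor}, we apply them to percolation clusters, random conductances and Cayley graphs. The proofs are given in Section \ref{sec:proof}.

\section{Main results}\label{sec:result}
For $d>0$, let $Z$ be the centred stationary Gaussian process with correlation function $\sech(\tau/2)^{d/2}$; it has smooth paths. By \cite[Lemma~1.1]{DM}, applied with $\alpha=d/2-1$, there is a number $\theta(d)\in(0,d/4]$ such that, for any choice of $\delta_\ell\to0$,
\begin{equation}\label{eq:gauss}
\Prob\Big(\inf_{\tau\in[0,\ell]}Z_\tau\ge\delta_\ell\Big)=e^{-\theta(d)\ell+o(\ell)},\qquad \ell\to\infty.
\end{equation}

Fix $\lambda\in(0,1)$ and an infinite connected graph with vertex set $V$ and root $o$. We write $B(x,r)$ for balls in the graph distance and $|x|:=\dist(o,x)$. The conductances $c_{xy}=c_{yx}$ are at least $\lambda$ on edges, vanish on all other pairs, and satisfy $\sum_yc_{xy}\le1/\lambda$. Set
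\begin{equation*}
Lf(x):=\sum_yc_{xy}\,(f(y)-f(x)),
\end{equation*}
and let $p_t(x,y)$ be the symmetric kernel of $P_t:=e^{tL}$. Our assumption on the medium is:
\begin{itemize}
\item[(R)] The function $t\mapsto p_t(o,o)$ is regularly varying at infinity with index $-d/2$, for some real $d>0$.
\end{itemize}
The initial data $\xi=(\xi_x)_{x\in V}$ are i.i.d.\ and non-constant, with mean $m$. The solution of the heat equation is $v(t,x):=\sum_yp_t(x,y)\xi_y$.

\begin{theorem}\label{thm:lin}
Assume (R) and $\E\xi_o^2<\infty$. Then
\begin{equation*}
\Prob\left(v(t,o)>m \text{ for all } t\in[0,T]\right)=T^{-\theta(d)+o(1)},\qquad T\to\infty.
\end{equation*}
\end{theorem}

No volume bound, Harnack inequality or scaling limit of the graph is required. For the nonlinear equation
\begin{equation}\label{eq:pde}
\partial_tu=L\varphi(u),\qquad u(0,\cdot)=\xi,
\end{equation}
we add the following upper bounds, with the same $d$ as in (R):
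\begin{itemize}
\item[(U)] There are constants $C$ and $C_\eps$ such that $|B(x,r)|\le Cr^d$ and $p_t(x,x)\le C_\eps(2+|x|)^\eps(1+t)^{-d/2}$ for all $x\in V$, $r\ge1$, $t\ge0$ and $\eps>0$.
\end{itemize}
We call $\varphi\colon\R\to\R$ \emph{admissible} if $\varphi'$ is Lipschitz and takes values in $[\lambda,1/\lambda]$. Then $f\mapsto L\varphi(f)$ is a Lipschitz map on the Banach space $\{f\colon\sum_xe^{-|x|}|f(x)|<\infty\}$. This space contains $\xi$ a.s., so \eqref{eq:pde} has a unique global solution in it.

\begin{theorem}\label{thm:nonlin}
Assume (R) and (U). Let $\varphi$ be admissible and let $\xi_o$ have moments of all orders. Then
\begin{equation}\label{eq:mean}
\Prob\left(u(t,o)>\E u(t,o) \text{ for all } t\in[0,T]\right)=T^{-\theta(d)+o(1)}.
\end{equation}
If $d<4$, then also
\begin{equation}\label{eq:level}
\Prob\left(u(t,o)>m \text{ for all } t\in[0,T]\right)=T^{-\theta(d)+o(1)}.
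\end{equation}
\end{theorem}

Reflecting $\xi$ and $\varphi$ gives the same asymptotics for staying below the level, and hence for not crossing it. The nonlinearity need not be small. For bounded data only the values of $\varphi$ on the convex hull of their range matter, so the porous medium equation with data in a compact subset of $(0,\infty)$ is included. The restriction on the dimension in \eqref{eq:level} cannot simply be dropped.

\begin{theorem}\label{thm:counter}
Let $d\ge5$ be an integer and let $\xi_x=\pm1$ with equal probabilities. There are an admissible $\varphi$ and conductances in $[1/2,1]$ on $\Z^d$, tending to $1$ at infinity and satisfying (R) and (U), such that for every $K>0$
\begin{equation*}
\Prob\left(u(t,0)>0 \text{ for all } t\in[0,T]\right)=O(T^{-K}).
\end{equation*}
\end{theorem}

We do not know whether \eqref{eq:level} holds for all media when $d=4$, or whether finite variance suffices in Theorem \ref{thm:nonlin}.

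\section{Percolation clusters and further corollaries}\label{sec:cor}
Throughout this section, $\xi_o$ has finite variance in statements about $v$. In statements about $u$, it has moments of all orders and $\varphi$ is admissible.

\paragraph{Percolation clusters.}
Consider supercritical bond percolation on $\Z^d$, $d\ge2$, conditioned on the origin $o$ being in the infinite cluster, and give conductance $1$ to the open edges. We use the following special case of \cite[Theorem~1]{DG}. There are deterministic constants $\kappa,\alpha,C>0$ and random times $\mathcal T_x$, with $\mathcal T_x>t$ having probability at most $C\exp(-t^\alpha/C)$, such that
\begin{equation}\label{eq:DG}
|t^{d/2}p_t(x,x)-\kappa|\le Ct^{-1/4}
\end{equation}
for all $x$ in the cluster and all $t\ge\mathcal T_x$. This gives (R). By the Borel--Cantelli lemma, $\mathcal T_x$ is a.s.\ at most polylogarithmic in $|x|$. Since $p_t\le1$, we obtain (U) as well.

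\begin{corollary}\label{cor:perc}
For almost every cluster, the conclusion of Theorem \ref{thm:lin} and \eqref{eq:mean} hold, and so does \eqref{eq:level} if $d\in\{2,3\}$. The conclusion of Theorem \ref{thm:lin} also holds after averaging over the cluster. For $d=2$, all these probabilities are $T^{-3/16+o(1)}$.
\end{corollary}

The averaged statement is proved after Theorem \ref{thm:lin} below. By the ergodic theorem, the averaged probability is the fraction of sites of the cluster that have stayed above $m$. The corollary thus identifies the supercritical exponent observed in \cite{Malik}.

\paragraph{Random conductances.}
Next, let the conductances on $\Z^d$, $d\ge2$, be stationary, ergodic and bounded away from $0$ and $\infty$. Nash's inequality gives $p_t(x,y)\le C(1+t)^{-d/2}$, see \cite{CKS}. By the quenched local limit theorem \cite{ACS}, $t^{d/2}p_t(o,o)$ converges a.s.\ to a positive constant.

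\begin{corollary}
For almost every realisation of the conductances, the conclusion of Theorem \ref{thm:lin} and \eqref{eq:mean} hold, and so does \eqref{eq:level} if $d\in\{2,3\}$.
\end{corollary}

No mixing assumption is needed here. If $\xi_o-m$ is symmetric and $\varphi(m+\cdot)-\varphi(m)$ is odd, then $\E u\equiv m$, and \eqref{eq:level} holds in all dimensions.

\paragraph{Lattices and groups of polynomial growth.}
Finally, take unit conductances on a Cayley graph of a group of polynomial growth of degree $d\ge1$, for instance on $\Z^d$. The local limit theorem of \cite{Alex} gives $p_t(o,o)\sim\kappa t^{-d/2}$ with $\kappa>0$, so (R) and (U) hold. Moreover, $\E\varphi(u(t,x))$ does not depend on $x$. Hence $\partial_t\E u=L\,\E\varphi(u)=0$ and $\E u\equiv m$.

\begin{corollary}
On such a Cayley graph, the conclusion of Theorem \ref{thm:lin} and \eqref{eq:level} hold for every $d\ge1$.
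\end{corollary}

\section{Proof of the main results}\label{sec:proof}
The plan is as follows. We first bound the probability that $v(t,o)$ stays above a slightly negative boundary, after an initial time interval has been removed. This shows that the exponent is stable under perturbations of lower order. The device of discarding an initial interval and then replacing the smaller summand by a deterministic boundary was used for sums of self-similar Gaussian processes in \cite{AKS}. We then prove that $u-\E u$ is such a perturbation of $v$.

After an affine change of $u$ and $\varphi$ and a linear change of time, we may assume
\begin{equation*}
m=0,\qquad \E\xi_o^2=1,\qquad\varphi(0)=0,\qquad\varphi'(0)=1,
\end{equation*}
possibly with a smaller $\lambda$. We write $\theta:=\theta(d)$. The norms of $\ell^p(V)$ and $L^p(\Prob)$ are denoted by $|\cdot|_p$ and $\|\cdot\|_p$, and $\En(f,g):=-\langle Lf,g\rangle$, $\En(f):=\En(f,f)$. Positive constants $c,C$ may change from line to line. Since $|P_{t/2}\delta_x|_2^2=p_t(x,x)$, the spectral theorem gives
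\begin{equation}\label{eq:spec}
|LP_t\delta_x|_2\le\frac{C\,p_t(x,x)^{1/2}}{1+t},\qquad \En(P_t\delta_x)\le\frac{p_t(x,x)}{t}.
\end{equation}

We pass to logarithmic time by setting
\begin{equation*}
\sigma_t:=p_{2t}(o,o)^{1/2},\qquad a_\tau(x):=\frac{p_{e^\tau}(o,x)}{\sigma_{e^\tau}},\qquad X_\tau:=\sum_xa_\tau(x)\xi_x=\frac{v(e^\tau,o)}{\sigma_{e^\tau}}.
\end{equation*}
The $a_\tau$ are non-negative unit vectors in $\ell^2(V)$. The first lemma collects all that we need to know about them.

\begin{lemma}\label{lem:weights}
Assume (R), and let $\beta\in(0,d/4)$ and $\tau,\tau'\ge0$. Then:
\begin{itemize}
\item[(a)] $\langle a_s,a_{s+\tau}\rangle\to\sech(\tau/2)^{d/2}$ as $s\to\infty$;
\item[(b)] $\langle a_\tau,a_{\tau'}\rangle\le Ce^{-\beta|\tau-\tau'|}$;
\item[(c)] $\sup_xa_\tau(x)\le Ce^{-\tau/6}$.
\end{itemize}
Moreover, for every $\ell>0$, the process $X_{s+\cdot}$ converges in law to $Z$ in $C[0,\ell]$ as $s\to\infty$.
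\end{lemma}

\begin{proof}
With $t=e^\tau$ and $t'=e^{\tau'}$, we have $\langle a_\tau,a_{\tau'}\rangle=p_{t+t'}(o,o)/(\sigma_t\sigma_{t'})$, which gives (a). For $t\le t'$, this is at most $p_{t'}(o,o)/(\sigma_t\sigma_{t'})\le C\sigma_{t'}/\sigma_t$. So (b) follows from Potter's bounds \cite[Theorem~1.5.6]{BGT}.

For (c) we use a standard Nash-type argument. Let $f:=p_t(x,\cdot)$ and $h:=\max f$. Fewer than $2/h$ vertices satisfy $f>h/2$. Hence a path of length at most $2/h$ leads from a maximiser to a vertex with $f\le h/2$. By Cauchy--Schwarz and \eqref{eq:spec},
\begin{equation*}
\frac{h^2}4\le\frac{2\En(f)}{\lambda h}\le\frac2{\lambda ht}.
\end{equation*}
Thus $p_t(x,x)\le Ct^{-1/3}$ for all $x$. Now (c) follows from $p_t(o,x)^2\le p_t(o,o)p_t(x,x)$ and $p_t(o,o)\le C\sigma_t^2$.

By (a), (c) and Lindeberg's theorem, the finite-dimensional distributions converge. By \eqref{eq:spec}, $|\partial_\tau a_\tau|_2\le C$. Therefore $\E(X_\tau-X_{\tau'})^2\le C|\tau-\tau'|^2$, which gives tightness.
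\end{proof}

The next lemma is the core of the linear problem. With only two moments, a single large $\xi_x$ can keep $X$ positive for a long time. We will see that this costs almost $d/4$ per unit of logarithmic time. As $\theta\le d/4$, it is no cheaper than the Gaussian strategy.

\begin{lemma}\label{lem:upper}
Assume (R). For every $\theta'\in(0,\theta)$, there are $\delta>0$ and $s_0$ such that
\begin{equation*}
\Prob\left(X_\tau\ge-\delta\text{ for all }\tau\in[s,s+n]\right)\le e^{-\theta'n},\qquad s,n\ge s_0.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $\theta'<\theta_1<\beta<\theta$; then $\beta<d/4$. We first choose an integer $\ell$ large, and then take $s$ and $n$ large depending on $\ell$. Constants $C_\ell$ may depend on $\ell$, but no constant depends on $s$ or $n$. Put $\delta:=\ell^{-1}$ and $\eta:=\ell^{-4}$.

{\it Blocks:} Let $N:=\lfloor n/\ell\rfloor$ and $\mathcal K:=(s+\ell^{-3}\Z)\cap[s,s+N\ell)$. Divide $\mathcal K$ into the blocks $I_i:=\mathcal K\cap[s+(i-1)\ell,s+i\ell)$, $1\le i\le N$. Let $J_i$ consist of the points of $I_i$ at distance at least $\sqrt\ell$ from both ends of the corresponding interval. We have $\sup_{[0,\ell]}|Z'|\le\ell^2$ outside an event of probability $C\ell e^{-c\ell^4}$. So \eqref{eq:gauss} gives, for large $\ell$,
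\begin{equation}\label{eq:grid}
\Prob(Z_k\ge-5\delta\text{ for all }k\in J_i)\le\tfrac18e^{-\theta_1\ell}.
\end{equation}

For every vertex $x$, pick a maximiser of $k\mapsto a_k(x)$ over $\mathcal K$. Let $V_i$ be the set of vertices whose maximiser lies in $I_i$. For $k\in J_i$, put $b_k:=a_k\mathbf 1_{V\setminus V_i}$. If $x\notin V_i$, then $a_k(x)\le a_{k'}(x)$ for some $k'\notin I_i$. Hence, by Lemma \ref{lem:weights}(b),
\begin{equation}\label{eq:bk}
|b_k|_2^2\le\sum_{k'\in\mathcal K\setminus I_i}\langle a_k,a_{k'}\rangle\le C\ell^3e^{-\beta\sqrt\ell}.
\end{equation}
Let $A(x):=\sum_{k\in\mathcal K}a_k(x)$. On $V_i$, we have $a_{k'}\le\sum_{k\in I_i}\sqrt{a_ka_{k'}}$ for every $k'\in\mathcal K$. Thus
\begin{equation}\label{eq:A}
|A\mathbf 1_{V_i}|_2\le\sum_{k\in I_i}\sum_{k'\in\mathcal K}\langle a_k,a_{k'}\rangle^{1/2}\le C_\ell,\qquad\text{and also}\quad\langle a_k,A\rangle\le C_\ell\quad(k\in\mathcal K).
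\end{equation}

{\it Truncation:} Call $x$ \emph{large} if $A(x)|\xi_x|>\eta$. By Lemma \ref{lem:weights}(c), $\sup_xA(x)\le C_\ell e^{-s/6}$. Therefore
\begin{equation*}
\omega:=\sup_x\E[\xi_x^2;\,x\text{ large}]\to0\qquad\text{as }s\to\infty,
\end{equation*}
uniformly in $n$. Markov's inequality and \eqref{eq:A} give
\begin{equation}\label{eq:large}
\sum_{x\in V_i}\Prob(x\text{ large})\le C_\ell\,\omega,\qquad \sum_xa_k(x)\,\E[|\xi_x|;\,x\text{ large}]\le C_\ell\,\omega.
\end{equation}
Write $\xi''_x:=\xi_x\mathbf 1_{\{x\text{ large}\}}$ and $\xi_x':=\xi_x-\xi_x''$. For $k\in J_i$, decompose $X_k=Y_k+R_k+Q_k$, where
\begin{equation*}
Y_k:=\sum_{x\in V_i}a_k(x)\xi'_x,\qquad R_k:=\sum_xb_k(x)\xi'_x,\qquad Q_k:=\sum_xa_k(x)\xi''_x.
\end{equation*}
As $\E\xi_x'=-\E\xi_x''$, both $\E|Q_k|$ and $|\E R_k|$ are at most $C_\ell\omega$. We take $s$ so large that $|\E R_k|\le\delta/2$.

{\it The term $R$:} Call block $i$ \emph{noisy} if $|R_k|>\delta$ for some $k\in J_i$. Fix a set $M$ of blocks, and a point $k_i\in J_i$ and a sign for each $i\in M$. The sum $\sum_{i\in M}\pm(R_{k_i}-\E R_{k_i})$ is a sum over $x$ of independent centred variables. They are bounded by $2\eta$, because $\sum_ib_{k_i}\le A$. The variance of the sum is at most
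\begin{equation*}
\sum_{i,i'\in M}\langle b_{k_i},b_{k_{i'}}\rangle\le C|M|\ell^3e^{-\beta\sqrt\ell}.
\end{equation*}
Here we used \eqref{eq:bk} for $|i-i'|\le1$ and Lemma \ref{lem:weights}(b) for the other pairs. By Bernstein's inequality, the sum exceeds $\delta|M|/2$ with probability at most $e^{-c\ell^3|M|}$. There are at most $(2\ell^4)^{|M|}$ choices of points and signs, so for large $\ell$
\begin{equation}\label{eq:noisy}
\Prob(\text{all blocks in $M$ are noisy})\le e^{-\ell^2|M|}.
\end{equation}
In particular, the probability that at least $N/\sqrt\ell$ blocks are noisy is at most $2^Ne^{-\ell^{3/2}N}$.

{\it The term $Q$:} Put $A_k^-:=\sum_{k'\le k}a_{k'}$ and $A_k^+:=\sum_{k'\ge k}a_{k'}$, with $k'$ running through $\mathcal K$. The set
\begin{equation*}
K_x:=\{k\in\mathcal K\colon|\xi_x|A_k^-(x)>\eta\text{ and }|\xi_x|A_k^+(x)>\eta\}
\end{equation*}
is an interval of $\mathcal K$. Its complement is the union of an initial and a final segment, and $a_k(x)|\xi_x|$ sums to at most $\eta$ over each of them. Let $D_x$ be the diameter of $K_x$, with $D_x:=0$ if $K_x$ is empty. If $D_x\ge j$ for an integer $j\ge1$, then $\xi_x^2A_k^-(x)A_{k+j}^+(x)>\eta^2$ for some $k$. By Markov's inequality and Lemma \ref{lem:weights}(b),
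\begin{equation}\label{eq:run}
\sum_x\Prob(x\text{ large},\,D_x\ge j)\le\frac\omega{\eta^2}\sum_k\langle A_k^-,A_{k+j}^+\rangle\le C_\ell\,\omega Ne^{-\beta j}.
\end{equation}
By \eqref{eq:large}, the final bound also holds for $j=0$.

Call block $i$ \emph{spoiled} if $V_i$ contains a large vertex, or $I_i$ meets $K_x$ for some large $x$, or
\begin{equation*}
\sum_{x\text{ large}}\ \sum_{k\in I_i\setminus K_x}a_k(x)|\xi_x|>\delta.
\end{equation*}
On an unspoiled block, $|Q_k|\le\delta$. The number of spoiled blocks is at most
\begin{equation*}
\sum_{x\text{ large}}\Big(1+\Big(\frac{D_x}\ell+2\Big)+\frac{2\eta}\delta\Big)\le H:=\sum_{x\text{ large}}\Big(4+\frac{D_x}\ell\Big).
\end{equation*}
By independence, \eqref{eq:run} and $\theta_1<\beta$, we get for large $s$
\begin{equation}\label{eq:H}
\E e^{\theta_1\ell H}\le\exp\Big(\sum_x\E\big[e^{\theta_1(4\ell+D_x)};\,x\text{ large}\big]\Big)\le e^{C_\ell\omega N}\le e^N.
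\end{equation}

{\it The term $Y$:} Let $E_i$ be the event that $Y_k\ge-3\delta$ for all $k\in J_i$. On $E_i$, one of three things happens: $X_k\ge-5\delta$ on $J_i$, or block $i$ is noisy, or $|Q_k|>\delta$ for some $k\in J_i$. By Lemma \ref{lem:weights}, \eqref{eq:grid}, \eqref{eq:noisy} and $\E|Q_k|\le C_\ell\omega$, we obtain $\Prob(E_i)\le\frac12e^{-\theta_1\ell}$ for all $i$ once $s$ is large. By \eqref{eq:large}, we may also assume that each $V_i$ contains no large vertex with probability at least $1/2$.

Now condition on $\xi''$. This determines $H$ and the set of spoiled blocks. The events $E_i$ are conditionally independent, because the $V_i$ are disjoint. For an unspoiled block, the conditional probability of $E_i$ equals
\begin{equation*}
\Prob(E_i\mid V_i\text{ contains no large vertex})\le e^{-\theta_1\ell}.
\end{equation*}
If $X\ge-\delta$ on $[s,s+n]$, then $E_i$ occurs for every block that is neither noisy nor spoiled. Summing over the possible sets of such blocks and using \eqref{eq:H}, we bound the probability in the lemma by
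\begin{equation*}
2^Ne^{-\ell^{3/2}N}+2^N\,\E\,e^{-\theta_1\ell(N-N/\sqrt\ell-H)}\le2^Ne^{-\ell^{3/2}N}+(2e)^Ne^{-\theta_1(\ell-\sqrt\ell)N}.
\end{equation*}
If $\ell$ was chosen large enough, this is at most $e^{-\theta'n}$ for large $n$.
\end{proof}

We can now show that monotone perturbations of lower order do not change the exponent.

\begin{lemma}\label{lem:transfer}
Assume (R). Let $(F_t)_{t\ge0}$ be a continuous process such that each $F_t$ is a non-decreasing function of $\xi$. Suppose that
\begin{itemize}
\item[(i)] $\Prob(F_t>0\text{ for all }t\le t_0)>0$ for every $t_0$;
\item[(ii)] $\Prob(\sup_{t\ge t_0}|F_t-v(t,o)|/\sigma_t>\delta)=O(t_0^{-K})$ as $t_0\to\infty$, for all $\delta,K>0$.
\end{itemize}
Then \eqref{eq:pers} holds with $\theta=\theta(d)$.
\end{lemma}

\begin{proof}
{\it Upper bound:} Fix $\eps\in(0,1)$ and $\theta'\in(0,\theta)$, and take $\delta$ from Lemma \ref{lem:upper}. By (ii) with $t_0=T^\eps$, the probability in \eqref{eq:pers} is at most
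\begin{equation*}
\Prob(X_\tau\ge-\delta\text{ for all }\tau\in[\eps\log T,\log T])+O(T^{-\eps K})\le T^{-(1-\eps)\theta'}+O(T^{-\eps K})
\end{equation*}
for large $T$. Choose $K>\theta/\eps$, and then let $\eps\downarrow0$ and $\theta'\uparrow\theta$.

{\it Lower bound:} Fix $\theta''>\theta$. By \eqref{eq:gauss}, there is an $\ell$ with $\Prob(\inf_{[0,\ell]}Z>0)>e^{-\theta''\ell}$. By (ii) and Lemma \ref{lem:weights}, there is an $s_1$ such that $F$ is positive on $[e^s,e^{s+\ell}]$ with probability at least $e^{-\theta''\ell}$, for all $s\ge s_1$. These events are increasing in $\xi$. Harris' inequality \cite{Harris} therefore bounds the probability in \eqref{eq:pers} from below by
\begin{equation*}
\Prob(F_t>0\text{ for all }t\le e^{s_1})\,e^{-\theta''\ell\lceil(\log T)/\ell\rceil}.
\end{equation*}
The first factor is positive by (i). Let $T\to\infty$ and then $\theta''\downarrow\theta$.
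\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
We apply Lemma \ref{lem:transfer} to $F_t=v(t,o)$, for which only (i) has to be checked. For $t\le t_0$, we have $p_t(o,y)\le\gamma(y):=e^{t_0/\lambda}p_{t_0}(o,y)$, and $\gamma$ is summable. In particular $F$ is continuous, and for every $\kappa\in\R$
\begin{equation}\label{eq:start}
\inf_{t\le t_0}v(t,o)\ge\kappa-\sum_y\gamma(y)(\kappa-\xi_y)_+.
\end{equation}
Choose $\kappa>0$ with $\Prob(\xi_o\ge\kappa)>0$. With positive probability, all terms of the sum indexed by a given finite set vanish. The remaining terms are independent of these, and their sum has arbitrarily small mean if the set is large. So the sum is arbitrarily small with positive probability, and (i) follows.
\end{proof}

\begin{proof}[Proof of the averaged statement in Corollary \ref{cor:perc}]
The lower bound follows from the almost sure statement. For the upper bound, note that the proof of Lemma \ref{lem:upper} uses the graph only through parts (a)--(c) of Lemma \ref{lem:weights} at times $\tau\ge s$, and through the convergence of finite-dimensional distributions that they imply. By \eqref{eq:DG}, these hold uniformly over all clusters with $\mathcal T_o\le e^s$. Take $s=\eps\log T$. The averaged probability is then at most $T^{-(1-\eps)\theta'}+C\exp(-T^{\eps\alpha}/C)$ for large $T$.
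\end{proof}

We turn to the nonlinear equation. In the next three lemmas, we assume (U), an admissible $\varphi$ and moments of all orders; (R) is not needed. Note that (U) forces $d\ge1$. Let $(S_t)$ be the random walk with generator $L$. The first step is to show that \eqref{eq:pde} is monotone and that its range of dependence is diffusive.

\begin{lemma}\label{lem:local}
If $u$ and $\tilde u$ solve \eqref{eq:pde} with data $\xi$ and $\tilde\xi$, then
\begin{equation*}
u(t,x)-\tilde u(t,x)=\sum_yq_t(y,x)(\xi_y-\tilde\xi_y),\qquad0\le q_t(y,x)\le\Gamma_t(\dist(x,y)),
\end{equation*}
where $\Gamma_t(r):=C(1+r)^{d+2}e^{-cr/\sqrt{1+t}}$. The same bound holds for $p_t$.
\end{lemma}

\begin{proof}
The difference $w:=u-\tilde u$ solves $\partial_tw=L(bw)$, with $b:=\int_0^1\varphi'(\tilde u+\vartheta w)\dd\vartheta\in[\lambda,1/\lambda]$. This is the forward equation of the Markov chain with jump rates $b(t,y)c_{yy'}$, and we let $q_t$ be its transition kernel from time $0$. The chain is a time change of $S$ with speed at most $1/\lambda$. So it suffices to bound the probability that $S$ reaches distance $r\ge\sqrt{1+t}$ from its starting point by time $t/\lambda$.

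The walk makes steps according to the symmetric stochastic matrix $\Pi:=I+\lambda L$ at rate $1/\lambda$. It makes more than $J:=\lceil e^2\lambda^{-2}r\sqrt{1+t}\,\rceil$ steps by time $t/\lambda$ with probability at most $e^{-J}$. By the Carne--Varopoulos bound $\Pi^j(x,y)\le2e^{-\dist(x,y)^2/(2j)}$, see \cite{Carne}, it reaches distance $r$ within $J$ steps with probability at most $CJr^de^{-r^2/(2J)}$. Both terms are bounded by $\Gamma_t(r)$ for suitable $c,C$. The case $\varphi(r)=r$ gives the claim for $p_t$.
\end{proof}

For $\Lambda\ge2+t$ and all $\eps,K>0$, the volume bound yields
\begin{equation}\label{eq:tail}
\sum_{y\colon\dist(x,y)>\Lambda^\eps\sqrt{1+t}}(1+\dist(x,y))^K\,\Gamma_t(\dist(x,y))\le C_{\eps,K}\Lambda^{-K}.
\end{equation}
For a random field $f$, we write $f\preceq t^{-a}$ if for all $p\ge2$ and $\eps>0$
\begin{equation*}
\|f(t,x)\|_p\le C_{p,\eps}\,\Lambda^\eps(1+t)^{-a},\qquad\text{where }\Lambda:=2+t+|x|,
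\end{equation*}
for all $t$ and $x$. We will repeatedly use the Marcinkiewicz--Zygmund inequality $\|\sum_j\zeta_j\|_p^2\le C_p\sum_j\|\zeta_j\|_p^2$ for independent centred $\zeta_j$. Together with (U), it shows that $v\preceq t^{-d/4}$.

Before we can linearise, we need to know that $u$ becomes small, although the data are not. The first estimate in the following proof is the classical $H^{-1}$ argument for filtration equations, see \cite{Vaz}.

\begin{lemma}\label{lem:apriori}
We have $u\preceq t^{-1/4}$.
\end{lemma}

\begin{proof}
We first show that, for deterministic data with finite support,
\begin{equation}\label{eq:smooth}
u(t,x)^2\le\frac{C\,p_{\lambda t}(x,x)}t\int_0^t|v(s)|_2^2\dd s.
\end{equation}
For such data, $u$ is a $C^1$ curve in $\ell^2(V)$. Put $z:=\varphi(u)$ and $W(t):=\int_0^t(z-v)\dd s$. Then $LW=u-v$, and hence
\begin{equation*}
0\le\tfrac12\En(W(t))=-\int_0^t\langle u-v,z-v\rangle\dd s.
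\end{equation*}
Since $\langle u,z\rangle\ge\lambda|u|_2^2$ and $|z|_2\le|u|_2/\lambda$, this implies $\int_0^t|u|_2^2\dd s\le C\int_0^t|v|_2^2\dd s$. Further,
\begin{align*}
\partial_s|u|_2^2&=-2\En(u,z)\le-2\lambda\En(z),\\
\partial_s\En(z)&=-2\langle\partial_su,\partial_sz\rangle\le-2\lambda|\partial_sz|_2^2.
\end{align*}
Thus $|u|_2$ and $\En(z)$ are non-increasing, and
\begin{equation*}
\int_{t/2}^t|\partial_sz|_2^2\dd s\le C\En(z(t/2))\le\frac Ct\,|u(t/4)|_2^2.
\end{equation*}
Let $z^*(y):=\sup_{s\in[t/2,t]}|z(s,y)|$. Then $z^*\le|z(t/2)|+\int_{t/2}^t|\partial_sz|\dd s$, so that
\begin{equation}\label{eq:zstar}
|z^*|_2^2\le C|u(t/4)|_2^2\le\frac Ct\int_0^t|v(s)|_2^2\dd s.
\end{equation}
Start $S$ at $x$, and define a clock by $\rho(0)=0$ and $\rho'(r)=1/\varphi'(u(t-\rho(r),S_r))$. For $r\le\lambda t/2$, we have $\rho(r)\le t/2$. As $\partial_sz=\varphi'(u)Lz$, the process $z(t-\rho(r),S_r)$ is a bounded martingale on this interval. Consequently,
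\begin{equation*}
\lambda|u(t,x)|\le|z(t,x)|\le P_{\lambda t/2}z^*(x)\le p_{\lambda t}(x,x)^{1/2}|z^*|_2.
\end{equation*}
With \eqref{eq:zstar}, this proves \eqref{eq:smooth}.

Now let $\xi$ be random. For $t\le1$, Lemma \ref{lem:local} with $\tilde\xi=0$ gives $\|u(t,x)\|_p\le C_p$. For $t\ge1$ and $\eps<1/2$, put $B:=B(x,\Lambda^\eps\sqrt{1+t})$, and let $\tilde u,\tilde v$ be the solutions with data $\xi\mathbf 1_B$. By Lemma \ref{lem:local} and \eqref{eq:tail}, $\|u(t,x)-\tilde u(t,x)\|_p\le C\Lambda^{-1}$. Moreover, by (U),
\begin{equation*}
\big\||\tilde v(s)|_2^2\big\|_{p/2}\le C\sum_y\sum_{y'\in B}p_s(y,y')^2=C\sum_{y'\in B}p_{2s}(y',y')\le C\Lambda^{(d+1)\eps}\,t^{d/2}(1+s)^{-d/2}.
\end{equation*}
Inserting this into \eqref{eq:smooth} and using $d\ge1$, we get $\|\tilde u(t,x)\|_p^2\le C\Lambda^{(d+2)\eps}t^{-1/2}$.
\end{proof}

This rough decay can now be improved by iteration. We write $\bar u:=\E u$ and $u^\circ:=u-\bar u$.

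\begin{lemma}\label{lem:linearise}
We have
\begin{equation*}
u^\circ-v\preceq t^{-d/4-1/4},\qquad u\preceq t^{-\min(d/4,1)},\qquad\bar u\preceq t^{-\min(d/2,1)}.
\end{equation*}
\end{lemma}

\begin{proof}
The function $\psi(r):=\varphi(r)-r$ is Lipschitz, vanishes at $0$ and satisfies $|\psi(r)-\psi(r')|\le C(|r|+|r'|)|r-r'|$. Fix $t\ge1$ and $x$, and let $k_r:=LP_r\delta_x$. Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
u(t,x)=v(t,x)+\int_0^t\sum_yk_{t-s}(y)\,\psi(u(s,y))\dd s.
\end{equation}
Lemma \ref{lem:local} gives $|k_r(y)|\le C\Gamma_r(\dist(x,y))$. By \eqref{eq:tail} and Lemma \ref{lem:apriori}, the vertices outside $B(x,\Lambda)$ contribute less than any power of $1/\Lambda$, and we ignore them. For the others, $2+s+|y|\le2\Lambda$. For all $\eps>0$ and $r\le t$, we have
\begin{equation}\label{eq:kernel}
|k_r|_2\le C\Lambda^\eps(1+r)^{-1-d/4},\qquad|k_r|_1\le C\Lambda^\eps(1+r)^{-1}.
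\end{equation}
The first bound follows from \eqref{eq:spec} and (U). The second follows from the first by Cauchy--Schwarz on a ball of radius $\Lambda^{\eps'}\sqrt{1+r}$, with $\eps'$ small, and by \eqref{eq:tail} outside this ball.

{\it Fluctuations:} Suppose that $u^\circ\preceq t^{-a}$ for some $a\in[0,d/4]$. By Lemma \ref{lem:apriori}, this holds for $a=0$. The field $g:=\psi(u)-\E\psi(u)$ satisfies
\begin{equation*}
\|g\|_p\le2\|\psi(u)-\psi(\bar u)\|_p\le C\|u\|_{2p}\|u^\circ\|_{2p},
\end{equation*}
so $g\preceq t^{-a-1/4}$. Subtracting the mean from \eqref{eq:duhamel} gives
\begin{equation*}
u^\circ(t,x)-v(t,x)=\int_0^t\sum_yk_{t-s}(y)g(s,y)\dd s.
\end{equation*}
By the second bound in \eqref{eq:kernel}, the part $s\ge t/2$ is $\preceq t^{-a-1/4}$.

For $s\le t/2$, let $R:=\Lambda^\eps\sqrt{1+s}$, and let $\hat g(y)$ be the conditional expectation of $g(s,y)$ given the data in $B(y,R)$. Resampling the other data and using Lemma \ref{lem:local} and \eqref{eq:tail}, we see that $\|g(s,y)-\hat g(y)\|_p\le C\Lambda^{-K}$ for every $K$. By the volume bound, $V$ can be coloured greedily with at most $CR^d$ colours so that vertices of equal colour are more than $2R$ apart. Within each colour, the $\hat g(y)$ are independent and centred. We apply the Marcinkiewicz--Zygmund inequality to each colour and Cauchy--Schwarz to the sum over colours:
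\begin{align*}
\Big\|\sum_{y\in B(x,\Lambda)}k_{t-s}(y)\hat g(y)\Big\|_p&\le CR^{d/2}\,|k_{t-s}|_2\max_{y\in B(x,\Lambda)}\|g(s,y)\|_p\\
&\le C\Lambda^{(d+2)\eps}\,t^{-1-d/4}(1+s)^{d/4-a-1/4}.
\end{align*}
The exponent of $1+s$ exceeds $-1$. Integrating over $s\le t/2$, we conclude that $u^\circ-v\preceq t^{-a-1/4}$. Hence $u^\circ\preceq t^{-\min(d/4,a+1/4)}$. After finitely many steps we reach $a=d/4$, and one further step gives the first assertion.

{\it Mean:} Suppose that $u\preceq t^{-a}$. Taking expectations in \eqref{eq:duhamel} and using $|\psi(r)|\le Cr^2$, we get
\begin{equation*}
|\bar u(t,x)|\le C\Lambda^\eps\int_0^t\frac{\mathrm ds}{(1+t-s)(1+s)^{2a}}
\end{equation*}
for every $\eps>0$. Thus $\bar u\preceq t^{-\min(2a,1)}$ and $u=u^\circ+\bar u\preceq t^{-\min(d/4,2a,1)}$. Starting from $a=1/4$, two steps give the second assertion, and one more gives the third.
\end{proof}

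\begin{proof}[Proof of Theorem \ref{thm:nonlin}]
We apply Lemma \ref{lem:transfer} to $F_t=u^\circ(t,o)$ and, if $d<4$, to $F_t=u(t,o)$. Both are non-decreasing in $\xi$ by Lemma \ref{lem:local}.

{\it Condition (ii):} Let $f(t):=u^\circ(t,o)-v(t,o)$. For $t\ge1$, Lemma \ref{lem:linearise} gives $\|f(t)\|_p\le C_pt^{-d/4-1/5}$, and the equations give $\|f'(t)\|_p\le C_p$. Divide $[j,j+1]$ into $M:=\lceil j^{d+1}\rceil$ equal intervals. Then, for large $p$,
\begin{equation*}
\Big\|\sup_{[j,j+1]}|f|\Big\|_p\le C_pM^{1/p}\big(j^{-d/4-1/5}+M^{-1}\big)\le C_p\,j^{-d/4-1/6}.
\end{equation*}
Since $\sigma_t=t^{-d/4+o(1)}$ by (R), Markov's inequality and summation over $j$ give (ii) for $u^\circ$. If $d<4$, then $\min(d/2,1)>d/4$. So $\bar u(t,o)/\sigma_t\to0$, and (ii) holds for $u$ as well.

{\it Condition (i):} Comparing $u$ with the constant solution $\kappa$ in Lemma \ref{lem:local}, we see that \eqref{eq:start} holds for $u$, with $\gamma(y):=\Gamma_{t_0}(|y|)$. As before, this gives (i) for $u$. For $u^\circ$, it suffices to find $\kappa>\sup_{t\le t_0}\bar u(t,o)$ with $\Prob(\xi_o\ge\kappa)>0$. This is clear if $\xi_o$ is unbounded above. Otherwise, let $b>0$ be its essential supremum. Then $u\le b$, and \eqref{eq:pde} gives
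\begin{equation*}
\partial_t(b-u(t,o))\ge-\lambda^{-2}(b-u(t,o)).
\end{equation*}
Hence $\bar u(t,o)\le b(1-e^{-t_0/\lambda^2})$ for $t\le t_0$, and any $\kappa<b$ close enough to $b$ will do.
\end{proof}

It remains to construct the counterexample. The idea is that the nonlinearity acts for longer where the conductances are smaller, and thereby pushes mass out of such regions.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Choose an admissible $\varphi$ with $\varphi(r)=r+r^2/4$ on $[-1,1]$. By Lemma \ref{lem:local}, $|u|\le1$. Set $c(0):=1/2$ and
\begin{equation*}
c(y):=(1+2^{-j/10})^{-1}\qquad\text{if }2^j\le|y|_\infty<2^{j+1},
\end{equation*}
and let $c_{xy}:=\max(c(x),c(y))$ for neighbours $x,y$. By Nash's inequality, $p_t(x,y)\le C(1+t)^{-d/2}$, so (U) holds. Let $\Sigma_r$ be the set of $y$ such that $|y|_\infty$ is within $r$ of a power of $2$. For $1\le r\le R$, we have $|\Sigma_r\cap B(0,R)|\le CrR^{d-1}$. We start $S$ at $0$ and recall from \eqref{eq:tail} that, for any $\eps>0$, the event $|S_t|>t^{1/2+\eps}$ has superpolynomially small probability.

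{\it Condition (R):} The drift of $S$ at $y$ is bounded by $C(1+|y|)^{-1/10}\mathbf 1_{\Sigma_1}(y)$. Its expected modulus at time $s$ is therefore at most $s^{-1/2-1/20+o(1)}$, and the accumulated drift up to time $t$ is $o(\sqrt t)$ in $L^1$. Since $c_{xy}\to1$, the martingale central limit theorem shows that $S_t/\sqrt t$ converges in law to $\mathcal N(0,2I)$. Thus the uniformly bounded densities $f_t:=t^{d/2}p_t(0,\lfloor\sqrt t\,\cdot\rfloor)$ converge weakly. By \eqref{eq:spec} and Poincar\'e's inequality, $f_t$ is within $C\eps$ in $L^2(\R^d)$ of its averages over a grid of cubes of side $\eps$, for large $t$. Hence $f_t$ converges in $L^2(\R^d)$. This gives $p_{2t}(0,0)=|p_t(0,\cdot)|_2^2\sim(8\pi t)^{-d/2}$.

{\it The bias:} Let $\nu:=\E u^2/4$. By Lemma \ref{lem:linearise}, $\nu\preceq t^{-2}$. Let $\nu_1(s)$ be the same quantity for unit conductances, and put $\mu:=\int_0^\infty\nu_1(s)\dd s\in(0,\infty)$. Define
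\begin{equation*}
\Phi(t):=\int_0^t\sum_yp_{t-s}(0,y)\,\nu(s,y)\dd s.
\end{equation*}
By \eqref{eq:duhamel}, $\Phi'(t)=\nu(t,0)+\bar u(t,0)\ge\bar u(t,0)$. We claim that
\begin{equation}\label{eq:Phi}
\Phi(t)=\mu\sum_y\frac{p_t(0,y)}{c(y)}+O(t^{-1/7}).
\end{equation}
Indeed, the times $s\ge t^{1/4}$ contribute at most $t^{-1/4+o(1)}$. For $s\le t^{1/4}$, we may replace $p_{t-s}$ by $p_t$, at a total cost of $t^{-1/2+o(1)}$ by \eqref{eq:kernel}. The set $\Sigma_{t^{1/3}}$ has mass at most $t^{-1/6+o(1)}$ under $p_t(0,\cdot)$, so it contributes at most $t^{-1/6+o(1)}$. For $y$ outside this set, all conductances within distance $R:=\lfloor t^{1/3}\rfloor-2$ of $y$ equal $c(y)$. We compare $u$ with the solution for the constant conductance $c(y)$ and the same data. Iterating the integral form of \eqref{eq:pde} $R$ times gives
\begin{equation*}
|\nu(s,y)-\nu_1(c(y)s)|\le C\,\frac{(Cs)^R}{R!},
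\end{equation*}
which is negligible for $s\le t^{1/4}$. Finally, $\int_0^{t^{1/4}}\nu_1(c(y)s)\dd s$ differs from $\mu/c(y)$ by at most $t^{-1/4+o(1)}$. This proves \eqref{eq:Phi}.

As $1/c(y)-1$ is comparable to $(1+|y|)^{-1/10}$, the bounds on $p_t$ and \eqref{eq:Phi} give $\Phi(t)=\mu+t^{-1/20+o(1)}$. Therefore
\begin{equation*}
\int_{\sqrt T}^T\bar u(t,0)\dd t\le\Phi(T)-\Phi(\sqrt T)=-T^{-1/40+o(1)}.
\end{equation*}
On the other hand, $\int_{\sqrt T}^\infty t^{-11/10}\dd t=10\,T^{-1/20}$. For large $T$, there is thus a time $t\in[\sqrt T,T]$ with $\bar u(t,0)\le-t^{-11/10}$. Since $d\ge5$, Lemma \ref{lem:linearise} gives $\|u^\circ(t,0)\|_p\le C_pt^{-6/5}$. At this time $t$, we obtain
\begin{equation*}
\Prob(u(t,0)>0)\le\Prob\big(u^\circ(t,0)>t^{-11/10}\big)\le C_p\,t^{-p/10}\le C_p\,T^{-p/20}
\end{equation*}
for every $p\ge2$, and the theorem follows.
\end{proof}

\end{document}
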